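\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\SAW}{\mathrm{SAW}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\title[Endpoint probabilities of self-avoiding walk]{Sharper bounds on the probability that self-avoiding walk ends at a given point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a uniform self-avoiding walk of length $n$ on $\Z^d$, $d\ge2$, and fix a site $x$. We show that the walk ends at $x$ with probability at most $n^{-1+\eps}$ for a set of $n$ of density one, and with probability $O(\sqrt{\log n/n})$ for every $n$. Below five dimensions, polynomial bounds were known only for $\|x\|=1$, with exponent $1/2-\eps$ in general and $4/7-\eps$ along a subsequence in the plane. We also obtain the bound $O((\log n)^{-1/2})$ uniformly in $x$.
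\end{abstract}
\maketitle

\section{Introduction}

Self-avoiding walk goes back to the work of Flory and Orr \cite{Flory,Orr} on polymers. Above four dimensions, the lace expansion answers most of the basic questions about it. In lower dimensions it is already difficult to show that the walk is unlikely to end at a prescribed site.

Duminil-Copin, Glazman, Hammond and Manolescu \cite{DGHM} proved two theorems of this kind. We strengthen both, and go beyond the later improvements of the first by Hammond \cite{Ham19a,Ham19b}.

There are two new tools, which may have other uses. One is an inequality that compares the number of walks of one length with the numbers of polygons of many lengths at once. The other is a local surgery that closes a walk into a polygon, however densely the walk fills the region around its endpoints.

\subsection{The model}

Throughout, $d\ge2$ and $\|\cdot\|$ is the Euclidean norm. A \emph{self-avoiding walk} of length $n$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ of distinct points of $\Z^d$ in which consecutive points are neighbours. Those with $\gamma_0=0$ form the set $\SAW_n$, of cardinality $c_n$. We write $\Gamma$ for a sample of the uniform law $\PP_n$ on $\SAW_n$, and $\mu=\lim c_n^{1/n}$ for the connective constant.

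A \emph{polygon} is a cycle of the graph $\Z^d$, and $p_n$ counts the polygons with $n$ edges up to translation. For $n\ge3$, the \emph{closing probability} is
\begin{equation}\label{eq.closing}
\pi_n:=\PP_n\big(\|\Gamma_n\|=1\big)=\frac{2(n+1)p_{n+1}}{c_n}.
\end{equation}

\subsection{Earlier bounds on the law of the endpoint}

The first theorem of \cite{DGHM} states that $\pi_n\le n^{-1/4+\eps}$ for large $n$. Hammond developed its proof into the \emph{snake method}, and obtained $\pi_n\le n^{-1/2+\eps}$ for all $d\ge2$ and all large $n$ \cite{Ham19a}. For $d=2$, he reached the same exponent for typical $n$ by polygon joining \cite{Ham18}. Combining the two techniques, he proved that $\pi_n\le n^{-4/7+\eps}$ on a set of odd $n$ of upper density at least $1/1250$, again for $d=2$ \cite{Ham19b}. The predicted decay in the plane is $n^{-59/32+o(1)}$.

These arguments use the freedom to reopen a polygon at any of its edges, and so apply only to neighbours of the origin. The authors of \cite{DGHM} expected their bound to hold for every fixed endpoint $x$, and left this open. Their second theorem, which covers all $x$, is that $\sup_x\PP_n(\Gamma_n=x)\to0$. It comes without a rate.

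For $d\ge5$, Hara and Slade \cite[Theorem 1.3]{HS92} proved estimates stronger than the three theorems below, whose interest therefore lies in $d=2,3,4$. Precise exponents have recently been announced for the honeycomb lattice \cite{OAI}. On $\Z^2$, in contrast, the best upper bound on $c_n\mu^{-n}$ that we know of is $\exp(o(n^{1/3}))$ \cite{Lu}.

\subsection{Results}

Our main theorem gives the exponent one on average over the length.

\begin{theorem}\label{t.average}
Let $d\ge2$ and $x\in\Z^d$. There is a constant $C_x$ such that, for all $N\ge2$,
$$
\sum_{N\le n<2N}\PP_n(\Gamma_n=x)\le C_x\log N .
$$
In particular, for $\eps\in(0,1)$, the bound $\PP_n(\Gamma_n=x)\le n^{-1+\eps}$ fails for only $O(N^{1-\eps}\log N)$ values of $n\le N$.
\end{theorem}

The second assertion follows from the first by Markov's inequality on each dyadic block. Compared with \cite{Ham19b}, the exponent rises from $4/7$ to $1$, the set of lengths has full density, and both the dimension and the endpoint are arbitrary. The value one was identified in \cite{Ham15} as the most that the snake method could ever yield.

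By \eqref{eq.closing}, the theorem also constrains the critical exponents. If $p_n=n^{-\theta+o(1)}\mu^n$ for even $n$ and $c_n=n^{\xi+o(1)}\mu^n$, then $\theta+\xi\ge2$. The earlier bound was $\theta+\xi\ge5/3$, for $d=2$ \cite{Ham19b}.

The next result has no exceptional lengths.

\begin{theorem}\label{t.every}
Let $d\ge2$ and $x\in\Z^d$. There is a constant $C_x$ such that, for all $n\ge2$,
$$
\PP_n(\Gamma_n=x)\le C_x\sqrt{\frac{\log n}{n}} .
$$
\end{theorem}

This confirms, with twice the exponent, the extension to fixed $x$ expected in \cite{DGHM}. For $\|x\|=1$, it improves on \cite{Ham19a} only by replacing $n^\eps$ with $\sqrt{\log n}$. We do not prove that an exponent larger than $1/2$ is valid for every $n$.

In both theorems one may take $C_x=\exp(C(1+\|x\|)^d)$. For distant endpoints we have a weaker, but uniform, estimate.

\begin{theorem}\label{t.uniform}
Let $d\ge2$. There is a constant $C$ such that, for all $n\ge2$,
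$$
\sup_{x\in\Z^d}\PP_n(\Gamma_n=x)\le\frac{C}{\sqrt{\log n}} .
$$
\end{theorem}

Theorems \ref{t.average} and \ref{t.every} are first proved for $\pi_n$, and then transferred by the following statement. Up to a bounded shift of the length, it is the upper bound in the comparison conjectured by Madras and Slade \cite[Conjecture 1.4.1]{MS93}.

\begin{proposition}\label{p.compare}
For every $x\in\Z^d$ there is a positive integer $K\le C(1+\|x\|)^d$ such that, for all $n\ge K$,
$$
\PP_n(\Gamma_n=x)\le e^{CK}\big(\pi_{n+K}+\pi_{n+K+1}\big).
$$
\end{proposition}

Section \ref{s.pre} collects the classical facts that we use, and Section \ref{s.shell} compares the numbers of walks of nearby lengths. Theorem \ref{t.uniform} is proved in Section \ref{s.uniform}. Section \ref{s.closing} bounds the closing probability, and Section \ref{s.surgery} passes to a general endpoint. The arguments of the last three sections do not depend on one another, apart from the final deduction of Theorems \ref{t.average} and \ref{t.every}.

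\medbreak
\noindent\textbf{Conventions.} From now on, \emph{walk} means self-avoiding walk. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\section{Preliminaries}\label{s.pre}

\subsection{General notation}

Let $e_1,\dots,e_d$ be the coordinate vectors and $\langle\cdot|\cdot\rangle$ the scalar product. The \emph{height} of a point $y$ is $h(y)=\langle y|e_1\rangle$. We write $|\gamma|$ for the length of $\gamma$, and $\gamma[i,j]=(\gamma_i,\dots,\gamma_j)$. The concatenation $\gamma\circ\gamma'$ is formed by translating $\gamma'$ so that it starts where $\gamma$ ends. As in \cite{DGHM}, the \emph{hanging time} of a walk is the time at which it visits its lexicographically largest vertex. This vertex has maximal height.

\subsection{Bounds on walks and polygons}

Submultiplicativity and the Hammersley--Welsh theorem \cite{HW} give
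\begin{equation}\label{eq.hw}
\mu^n\le c_n\le e^{C\sqrt n}\mu^n .
\end{equation}
By \cite[Theorem 3.2.3 and (3.2.5)]{MS93}, for even $n\ge4$,
\begin{equation}\label{eq.poly}
p_n\le p_{n+2}\qquad\text{and}\qquad p_n\le(d-1)\mu^n .
\end{equation}

\subsection{Bridges and renewal times}

A walk $\gamma$ of length $n$ is a \emph{bridge} if $h(\gamma_0)<h(\gamma_i)\le h(\gamma_n)$ for $0<i\le n$. A time $k$ is a \emph{renewal time} of a walk $\gamma$ if $h(\gamma_i)\le h(\gamma_k)$ for all $i<k$, and $h(\gamma_i)>h(\gamma_k)$ for all $i>k$. Height is strictly increasing along the renewal times. The pieces between consecutive renewal times are the \emph{factors} of $\gamma$. A bridge with one factor is \emph{irreducible}, and bridges correspond bijectively to finite sequences of irreducible bridges.

Let $b_n$ count the bridges in $\SAW_n$, with $b_0=1$, and let $B(z)=\sum_nb_nz^n$. Then
\begin{equation}\label{eq.bridge}
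b_n\le\mu^n\qquad\text{and}\qquad\sum_{n\ge0}c_nz^n\le z^{-1}e^{2(B(z)-1)}\quad(0<z<1/\mu);
\end{equation}
see \cite[Section 1.2 and the proof of Corollary 3.1.8]{MS93}.

\section{Shells and changes of length}\label{s.shell}

Exchanging two local patterns is Kesten's device for varying the length of a walk \cite{Kesten}. We use it through the shells of \cite[Section 3]{DGHM}, in a form that keeps track of how far the length may be varied.

Let $Q=\{0,1\}^d$, $\chi^{I}=(0,e_1)$ and $\chi^{II}=(0,e_2,e_1+e_2,e_1)$. The cube $Q+y$ is a \emph{slot} of $\gamma$, of type I or II, if $\gamma$ has $\chi^I+y$ or $\chi^{II}+y$ as a subwalk and visits no other vertex of $Q+y$. Kesten's pattern theorem \cite[Theorem 7.2.3(a)]{MS93}, applied to $\chi^I$ and $Q$, provides $\delta_0>0$ such that, for large $n$,
\begin{equation}\label{eq.pattern}
\big|\{\gamma\in\SAW_n:\gamma\text{ has fewer than }\delta_0n\text{ slots}\}\big|\le e^{-cn}\mu^n .
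\end{equation}

\begin{lemma}\label{l.shell}
There are $c>0$ and $n_0$, depending only on $d$, with the following property. Let $X\subset\Z^d$, and let $a_m$ count the walks in $\SAW_m$ that end in $X$. Suppose that $n\ge n_0$, that $d+2\le K\le n^{2/3}$, and that
$$
a_n\ge\frac{\mu^n}{n}\qquad\text{and}\qquad\sum_{m=0}^{3n}a_m\mu^{-m}\le e^Ka_n\mu^{-n}.
$$
Then $a_{n+2j}\ge c\,\mu^{2j}a_n$ for every integer $j$ with $|j|\le\sqrt{n/K}$.
\end{lemma}

\begin{proof}
By \eqref{eq.pattern}, at least half of the walks counted by $a_n$ have $\delta_0n$ slots or more. Set $\delta=2^{-d}\delta_0$. By the pigeonhole principle, there is $v\in\{0,1\}^d$ such that at least $2^{-d-1}a_n$ of these walks have at least $\delta n$ slots $Q+y$ with $y\in v+2\Z^d$. From now on only slots of this form are considered. They are disjoint, so their types may be changed independently, and doing so affects neither the set of slots nor the endpoints of the walk. A \emph{shell} is an equivalence class of walks under these changes.

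Consider the shells $\sigma$ that contain a walk counted by $a_n$ and have $s=s(\sigma)\ge\delta n$ slots. Note that $s\le n$. Let $k=k(\sigma)$ be the number of type II slots in the members of $\sigma$ of length $n$. Put
$$
w(\sigma)=\sum_{\gamma\in\sigma}\mu^{-|\gamma|},\qquad\lambda=\frac1{1+\mu^2},\qquad g_s(i)=\binom si\lambda^i(1-\lambda)^{s-i}.
$$
The shell has $\binom s{k+j}$ members of length $n+2j$. Since $\lambda/(1-\lambda)=\mu^{-2}$, this number equals
\begin{equation}\label{eq.count}
\mu^{n+2j}\,w(\sigma)\,g_s(k+j).
\end{equation}
No member is longer than $3n$, so $\sum_\sigma w(\sigma)\le e^Ka_n\mu^{-n}$.

Call $\sigma$ \emph{balanced} if $|k-\lambda s|\le\sqrt{Kn}$. If it is not, Hoeffding's inequality gives $g_s(k)\le e^{-2K}$. The unbalanced shells thus contain at most $e^{-K}a_n\le2^{-d-2}a_n$ walks of length $n$, and the balanced ones contain at least $2^{-d-2}a_n$.

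Let $\sigma$ be balanced and $|i-k|\le\sqrt{n/K}$. Then $|i-\lambda s|\le2\sqrt{Kn}$, which is $o(s)$, and hence
$$
\frac{g_s(i+1)}{g_s(i)}=\frac{(s-i)\lambda}{(i+1)(1-\lambda)}=1+O\big(\sqrt{K/n}\big).
$$
Multiplying at most $\sqrt{n/K}$ such ratios or their inverses, we find that $g_s(k+j)\ge c\,g_s(k)$. The lemma follows on summing \eqref{eq.count} over the balanced shells.
\end{proof}

\section{A uniform rate of delocalization}\label{s.uniform}

We prove Theorem \ref{t.uniform} by unfolding the walk at its hanging time and inserting a short bridge at the fold. Unfolding is used in a similar way in \cite{Madras14}. The insertion of bridges, and the flipping of isolated horizontal steps, come from \cite[Section 4]{DGHM}. What gives a rate here is a second moment estimate on the number of ways to undo the insertion.

\subsection{A supply of short bridges}

A \emph{hook} is an irreducible bridge whose two steps are $e_1$ and $\pm e_2$. Let $M=\lfloor\log n\rfloor$. For $1\le i\le M$, let $\cB_i$ be the set of bridges from $0$, of length at most $n^{1/5}$, in which exactly $i$ factors are hooks and the last factor is a hook.

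\begin{lemma}\label{l.supply}
For $n$ large and $1\le i\le M$, we have $\sum_{\beta\in\cB_i}\mu^{-|\beta|}\ge c$.
\end{lemma}

\begin{proof}
Take $z=(1-n^{-1/10})/\mu$. By \eqref{eq.hw}, $\sum_mc_mz^m\ge n^{1/10}$, so \eqref{eq.bridge} gives $B(z)\ge c\log n$. The generating function $I$ of irreducible bridges satisfies $B=1/(1-I)$, and the hooks contribute $2z^2$ to it. If the restriction on length were dropped, the generating function of $\cB_i$ would therefore be
$$
\Big(\frac{2z^2}{1-I(z)+2z^2}\Big)^i=\Big(1+\frac1{2z^2B(z)}\Big)^{-i}\ge\exp\Big(-\frac M{2z^2B(z)}\Big)\ge c .
$$
The bridges longer than $n^{1/5}$ contribute at most $\sum_{m>n^{1/5}}(\mu z)^m$, which tends to zero. Finally, $z<1/\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{t.uniform}}

Let $n$ be large and $x\in\Z^d$, and let $a_m$ count the walks in $\SAW_m$ that end at $x$. We may assume that $a_n\ge\mu^n/n$, since otherwise $\PP_n(\Gamma_n=x)\le1/n$. By \eqref{eq.hw}, Lemma \ref{l.shell} applies with $K=C\sqrt n$, and so
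\begin{equation}\label{eq.shorter}
a_{n-2j}\ge c\,\mu^{-2j}a_n\qquad(0\le j\le n^{1/5}).
\end{equation}
By Lemma \ref{l.supply}, we may choose $\tau\in\{1,2\}$ so that the sets $\cB_i'=\{\beta\in\cB_i:|\beta|+\tau\text{ is even}\}$ satisfy
\begin{equation}\label{eq.parity}
\sum_{i=1}^M\sum_{\beta\in\cB'_i}\mu^{-|\beta|}\ge cM .
\end{equation}

Let $\beta\in\cB_i'$, and let $\omega$ be a walk from $0$ to $x$ of length $n-|\beta|-\tau$, with hanging time $s$. Define $\Psi(\omega,\beta)$ by concatenating, in order, $\omega[0,s]$, the bridge $\beta$, then $\tau$ steps $e_1$, and finally the image of $\omega[s,|\omega|]$ under the reflection that reverses $e_1$. Comparing the heights of these pieces shows that $\gamma=\Psi(\omega,\beta)$ belongs to $\SAW_n$, and that $s$ and $t=s+|\beta|$ are renewal times of $\gamma$. The factors of $\gamma$ between these times are those of $\beta$. Because $\omega$ ends at $x$,
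\begin{align}
h(\gamma_s)+h(\gamma_t)&=h(\gamma_n)+h(x)-\tau,\label{eq.vert}\\
\langle\gamma_t-\gamma_s|e_2\rangle&=\langle\gamma_n-x|e_2\rangle.\label{eq.horiz}
\end{align}
Let $E_i\subset\SAW_n$ be the set of walks obtained in this way from some $\beta\in\cB'_i$.

For any $\gamma\in\SAW_n$, call two renewal times $s<t$ an \emph{$i$-pair} if \eqref{eq.vert} holds, exactly $i$ factors of $\gamma[s,t]$ are hooks, and its last factor is a hook. Two distinct pairs of renewal times that satisfy \eqref{eq.vert} are strictly nested, since height increases along renewal times. If the outer pair ends with a hook, it contains more hooks than the inner one. Hence a walk has at most one $i$-pair, and for $i<i'$ its $i$-pair lies inside its $i'$-pair when both exist.

In particular, $\omega$ and $\beta$ can be recovered from $i$ and $\Psi(\omega,\beta)$. By \eqref{eq.shorter} and \eqref{eq.parity},
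\begin{equation}\label{eq.first}
\sum_{i=1}^M|E_i|=\sum_{i=1}^M\sum_{\beta\in\cB'_i}a_{n-|\beta|-\tau}\ge cMa_n .
\end{equation}

We claim that
\begin{equation}\label{eq.second}
|E_i\cap E_{i'}|\le(i'-i)^{-1/2}|E_{i'}|\qquad(i<i').
\end{equation}
Partition $E_{i'}$ into classes of size $2^{i'}$, by fixing $\omega$ and fixing $\beta$ up to the signs of its hooks. The walks in a class have the same sequence of heights and have hooks at the same times. They therefore share their $i'$-pair $(s',t')$, and also their $i$-pair $(s,t)$ if there is one. For a member $\gamma$ that lies in $E_i$, both pairs satisfy \eqref{eq.horiz}, whence
$$
\langle\gamma_s-\gamma_{s'}|e_2\rangle+\langle\gamma_{t'}-\gamma_t|e_2\rangle=0 .
$$
Within the class, the left-hand side is a constant plus the sum of the signs of $i'-i$ hooks. A sum of $m$ independent uniform signs takes any given value with probability at most $m^{-1/2}$. This proves \eqref{eq.second}.

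It follows that $\sum_{i,i'}|E_i\cap E_{i'}|\le5\sqrt M\sum_i|E_i|$. By the Cauchy--Schwarz inequality and \eqref{eq.first},
$$
c_n\ge\Big|\bigcup_iE_i\Big|\ge\frac{\big(\sum_i|E_i|\big)^2}{\sum_{i,i'}|E_i\cap E_{i'}|}\ge c\sqrt M\,a_n .
$$
None of the constants depends on $x$, so the theorem is proved.\qed

\section{Quantitative decay of the closing probability}\label{s.closing}

Set $q_n=2np_n\mu^{-n}$, which vanishes for odd $n$. By \eqref{eq.poly} and \eqref{eq.closing},
\begin{equation}\label{eq.q}
q_n\le2(d-1)n\qquad\text{and}\qquad\pi_t=\frac{\mu\,q_{t+1}}{c_t\mu^{-t}} .
\end{equation}
Both of our bounds on $\pi_t$ come from the next inequality.

\begin{proposition}\label{p.key}
For every $t\ge2d$,
$$
c_t\mu^{-t}\ge\frac12\sum_{j=1}^tq_{t+j}\,t^{-3j/t}.
$$
\end{proposition}

\subsection{An overview of the argument}

Deleting $j$ consecutive edges from a polygon of length $t+j$ leaves a walk of length $t$. To count the walks so obtained, we must control the number of ways in which a gap can be filled again. No useful bound on this number is available for an individual walk.

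Instead, we reveal a random polygon, of random length, step by step. Each gap is weighted by its conditional probability given the steps before it. A filling of a gap stops when it first reaches the other end of the walk, so the weights of the fillings of \emph{all lengths together} sum to at most one. On the other hand, each step of a polygon lies in exactly $j$ gaps of length $j$. The geometric mean of their weights is thus a power of the probability of the polygon, and is roughly $\mu^{-j}$ or more. As a result, about $t/\log t$ polygon lengths each contribute in full to $c_t$.

Rooting the polygon at its lexicographically largest vertex, and exploiting the disjointness of different ways of closing, are ideas of the snake method \cite{DGHM,Ham19a}. The bound on the fillings is an instance of Kraft's inequality, and the averaging over gaps resembles the entropy inequalities of Han and Shearer; see \cite{CT} for background. Randomizing the length is what frees the argument from the range $j\le\sqrt t$ to which pattern exchange is confined.

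\subsection{Proof of Proposition \ref{p.key}}

For even $n\ge4$, let $\cP_n$ be the set of nearest-neighbour sequences $\varphi=(\varphi_0,\dots,\varphi_n)$ with $\varphi_0=\varphi_n=0$, in which $\varphi_0,\dots,\varphi_{n-1}$ are distinct and $0$ is the lexicographically largest vertex. Then $|\cP_n|=2p_n$.

Choose $n$ uniformly among the even integers in $(t,2t]$, and then choose $\varphi$ uniformly in $\cP_n$. The resulting law $\nu$ satisfies
\begin{equation}\label{eq.nu}
\nu(\varphi)\ge\frac1{2tp_n}\qquad(\varphi\in\cP_n).
\end{equation}
For a sequence $\eta$ starting at $0$, let $\nu[\eta]$ be the probability that a sample of $\nu$ begins with $\eta$.

Let $\varphi\in\cP_n$, where $n=t+j$ and $1\le j\le t$. Define
$$
r_i(\varphi)=\frac{\nu\big[\varphi[0,i]\big]}{\nu\big[\varphi[0,i-1]\big]}\qquad(1\le i\le n).
$$
A sample stops when it returns to $0$, so $\prod_ir_i(\varphi)=\nu(\varphi)$. We extend $\varphi_i$ and $r_i(\varphi)$ to all $i$ with period $n$. For $0\le k<n$, put
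$$
R(\varphi,k)=\prod_{i=k+1}^{k+j}r_i(\varphi),
$$
and let $W(\varphi,k)\in\SAW_t$ be the translate of $(\varphi_{k+j},\dots,\varphi_{k+n})$ that starts at $0$. This is the walk that remains when steps $k+1,\dots,k+j$ are deleted. It contains the root $\varphi_0$ exactly when $k\le t$.

\begin{lemma}\label{l.kraft}
Let $\gamma\in\SAW_t$. Summing over the pairs $(\varphi,k)$ with $W(\varphi,k)=\gamma$, where $\varphi$ may have any length in $(t,2t]$, we have
$$
\sum_{(\varphi,k):\,k\le t}R(\varphi,k)\le1\qquad\text{and}\qquad\sum_{(\varphi,k):\,k>t}R(\varphi,k)\le t .
$$
\end{lemma}

\begin{proof}
Suppose first that $k\le t$. The root corresponds to the lexicographically largest vertex of $\gamma$, so the hanging time of $\gamma$ is $t-k$. Hence $\gamma$ determines $k$, the initial segment $\eta=\varphi[0,k]$, the point $y=\varphi_{k+j}$, and the final segment of $\varphi$ from $y$ to $0$. Distinct pairs in the first sum therefore have distinct sequences $\varphi[0,k+j]$. Each of these sequences extends $\eta$ and stops at its first visit to $y$ after time $k$. None of them is then an initial segment of another, and a sample of $\nu$ begins with at most one of them. Since
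$$
R(\varphi,k)=\frac{\nu\big[\varphi[0,k+j]\big]}{\nu[\eta]},
$$
the first sum is at most one.

Now suppose that $k>t$, and put $\ell=k-t\in\{1,\dots,t\}$. The deleted steps are $k+1,\dots,n$ and $1,\dots,\ell$, and $\gamma$ is a translate of $\varphi[\ell,k]$. With $\eta=\varphi[0,\ell]$, we have $\varphi[0,k]=\eta\circ\gamma$ and
$$
R(\varphi,k)=\nu[\eta]\,\frac{\nu(\varphi)}{\nu[\eta\circ\gamma]} .
$$
For fixed $\ell$ and $\eta$, the sum over $\varphi$ is at most $\nu[\eta]$. The sum over all $\eta$ of length $\ell$ is then at most one, and there are at most $t$ values of $\ell$.
\end{proof}

Set $w(\varphi,k)=R(\varphi,k)$ if $k\le t$, and $w(\varphi,k)=R(\varphi,k)/t$ otherwise. Summing Lemma \ref{l.kraft} over $\gamma$ gives
\begin{equation}\label{eq.total}
\sum_\varphi\sum_kw(\varphi,k)\le2c_t .
\end{equation}
Fix $\varphi\in\cP_n$, with $n=t+j$. Each of $r_1(\varphi),\dots,r_n(\varphi)$ occurs in exactly $j$ of the products $R(\varphi,k)$, and $j-1$ values of $k$ exceed $t$. By \eqref{eq.nu}, \eqref{eq.poly} and $t\ge2d$,
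$$
\prod_{k=0}^{n-1}w(\varphi,k)=\nu(\varphi)^j\,t^{-(j-1)}\ge(2t^2p_n)^{-j}\ge(t^3\mu^n)^{-j}.
$$
The inequality of arithmetic and geometric means now yields
$$
\sum_{k=0}^{n-1}w(\varphi,k)\ge n\,\mu^{-j}t^{-3j/n}\ge n\,\mu^{-j}t^{-3j/t}.
$$
The $2p_n$ elements of $\cP_n$ thus contribute at least $\mu^tq_nt^{-3j/t}$ to \eqref{eq.total}. Summing over $n$ proves the proposition.\qed

\subsection{The bound for typical lengths}

\begin{proposition}\label{p.average}
For all $N\ge2$, we have $\sum_{N\le t<2N}\pi_t\le C\log N$.
\end{proposition}

\begin{proof}
We may assume that $N\ge2d$. Put $\kappa=3N^{-1}\log N$ and
$$
T_t=1+\sum_{n=t+1}^{2N}q_ne^{-\kappa(n-t)}\qquad(N\le t\le2N).
$$
In this range $3t^{-1}\log t\le\kappa$ and $2N\le2t$. Proposition \ref{p.key} and the bound $c_t\ge\mu^t$ therefore give $T_t\le3c_t\mu^{-t}$. By \eqref{eq.q}, $\pi_t\le3\mu q_{t+1}/T_t$.

For $t<2N$, the definition of $T_t$ shows that $e^\kappa T_t\ge q_{t+1}+T_{t+1}$. Using $1-u\le\log(1/u)$, we obtain
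$$
\frac{q_{t+1}}{T_t}\le e^\kappa\Big(1-\frac{T_{t+1}}{e^\kappa T_t}\Big)\le e^\kappa\big(\kappa+\log T_t-\log T_{t+1}\big).
$$
The sum over $t$ telescopes. Since $T_{2N}=1$, and $T_N\le4dN^2$ by \eqref{eq.q},
$$
\sum_{N\le t<2N}\pi_t\le3\mu e^\kappa\big(3\log N+\log(4dN^2)\big).
$$
As $\kappa$ is bounded, this is at most $C\log N$.
\end{proof}

\subsection{The bound for every length}

\begin{proposition}\label{p.every}
For all $t\ge2$, we have $\pi_t\le C\sqrt{\log t/t}$.
\end{proposition}

\begin{proof}
We may assume that $t$ is large and that $\pi_t\ge1/t$. In Lemma \ref{l.shell}, let $X$ be the set of neighbours of the origin. Then $a_t\ge\mu^t/t$, and $a_m=\mu^{m+1}q_{m+1}$ for $m\ge3$. By \eqref{eq.q}, $\sum_{m\le3t}a_m\mu^{-m}\le Ct^2$. The lemma therefore applies with $K=4\log t$, and gives
$$
q_{t+1+2j}\ge c\,q_{t+1}\qquad\text{for }0\le j\le\tfrac12\sqrt{t/\log t}.
$$
For these $j$ we have $t^{-3(2j+1)/t}\ge1/2$. Proposition \ref{p.key} then shows that $c_t\mu^{-t}\ge c\sqrt{t/\log t}\;q_{t+1}$, and we conclude by \eqref{eq.q}.
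\end{proof}

\section{From closing walks to walks ending at $x$}\label{s.surgery}

Let $D_r=\{y\in\Z^d:\|y\|_1\le r\}$ and $S_r=\{y\in\Z^d:\|y\|_1=r\}$. To turn a walk from $0$ to $x$ into a polygon, we erase everything inside a ball that contains both points, and reconnect the strands that remain. Every point of the boundary may be the end of a strand, so at first there is no spare room. We also have no control over the way in which these ends are paired outside the ball.

\begin{definition}
A \emph{system} is a non-empty finite collection of pairwise disjoint unoriented walks, each of length at least one. Their endpoints are the \emph{ends} of the system. The two ends of one walk are \emph{partners}. A vertex that lies on none of the walks is \emph{free}.
\end{definition}

We use two operations, each of which turns a system into a system. We may \emph{prolong} an end to a free neighbour. We may also \emph{join} two ends that are not partners, by a walk whose other vertices are free. Since an end has only one partner, a join is possible whenever some end has a choice of two others.

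\begin{proposition}\label{p.surgery}
There is $r_0=r_0(d)$ such that the following holds for $r\ge r_0$. Every system that avoids $D_{r-1}$ and has all its ends in $S_r$ is contained in a polygon, each of whose remaining edges has an endpoint in $D_{r-1}$.
\end{proposition}

\subsection{Moving the ends inward}

The sphere $S_{\rho-1}$ is smaller than $S_\rho$, so the ends cannot always all be prolonged. The next lemma confines the excess to a sparse set, each point of which has a choice. This set is defined by a checksum, as in the codes of Graham and Sloane \cite{GS}. The weights in the proof are a truncated form of those in the usual proof of the normalized matching property for multisets.

\begin{lemma}\label{l.hall}
There is $\rho_0=\rho_0(d)$ such that, for every $\rho\ge\rho_0$, there exist $Z\subset S_\rho$ and an injection $f:S_\rho\setminus Z\to S_{\rho-1}$ with the following properties.
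\begin{itemize}
\item Each $u\in S_\rho\setminus Z$ is adjacent to $f(u)$.
\item Each point of $Z$ has at least two neighbours in $S_{\rho-1}$.
\item No two points of $Z$ have a common neighbour.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a prime $m>2d$ and set $\rho_0=3d^3m$. Let $Z$ consist of the $u\in S_\rho$ that have at least two non-zero coordinates and satisfy $\sum_jju_j\equiv0\pmod m$. The second property is clear. Two distinct points with a common neighbour differ by $\pm2e_i$ or by $\pm e_i\pm e_j$ with $i\ne j$, and this changes the checksum modulo $m$. This gives the third property. We obtain $f$ from Hall's theorem.

Write $\Sigma(u)=\sum_j(|u_j|-m)_+$, and note that $\Sigma(u)\ge\|u\|_1-dm$. Give the edge parallel to $e_j$ from $u\in S_\rho$ to $S_{\rho-1}$ the weight $(|u_j|-m)_+/\Sigma(u)$. The total weight at each $u\in S_\rho$ is one.

For $y\in S_{\rho-1}$, let $s(y)$ count the indices $j$ with $|y_j|\ge m$. Each such index gives one edge at $y$, of weight $(|y_j|-m+1)/(\Sigma(y)+1)$, and all other edges at $y$ have weight zero. The total weight at $y$ is therefore
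\begin{equation}\label{eq.load}
1+\frac{s(y)-1}{\Sigma(y)+1}.
\end{equation}
This is at most one if $s(y)\le1$, and is always at most $1+d/(\rho-dm)$.

Let $U\subset S_\rho\setminus Z$, let $Y$ be its set of neighbours in $S_{\rho-1}$, and let $Y'=\{y\in Y:s(y)\ge2\}$. We show that the edges from $Y$ to $S_\rho\setminus U$ carry a weight proportional to $|Y'|$ or more.

Given $y\in Y'$, choose $i$ with $|y_i|$ maximal and $j\ne i$ with $|y_j|\ge m$. Let $\sigma_i,\sigma_j$ be the signs of these coordinates. For $0\le k<m$, put
$$
y^k=y+k(\sigma_ie_i-\sigma_je_j)\in S_{\rho-1},\qquad u^k=y^k+\sigma_ie_i\in S_\rho .
$$
Each $u^k$ has at least two non-zero coordinates, and the checksums of these points run through all residues modulo $m$. One of them thus lies in $Z$, and there is a first $k$ with $u^k\notin U$. Then $y^k\in Y$, because either $k=0$ or $y^k$ is adjacent to $u^{k-1}\in U$. The $i$th coordinate of $u^k$ has the largest modulus, so the edge $\{y^k,u^k\}$ has weight at least $1/d$.

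A given edge arises from at most $2dm$ points $y$, since together with $k$ and $\sigma_je_j$ it determines $y$. Hence the edges from $Y$ to $S_\rho\setminus U$ have total weight at least $|Y'|/(2d^2m)$. The edges from $Y$ to $U$ have total weight $|U|$. By \eqref{eq.load},
$$
|U|+\frac{|Y'|}{2d^2m}\le|Y|+\frac{d\,|Y'|}{\rho-dm}.
$$
Since $\rho-dm\ge2d^3m$, we get $|U|\le|Y|$, which is Hall's condition.
\end{proof}

\begin{lemma}\label{l.step}
Let $\rho\ge\rho_0$ and $v\in\Z^d$. Let $T\subset v+S_\rho$ be a set of ends of a system, and suppose that all neighbours of $T$ in $v+S_{\rho-1}$ are free. By adding one edge from each point of $T$ to $v+S_{\rho-1}$, one can obtain a new system.
\end{lemma}

\begin{proof}
Take $v=0$. First prolong each $u\in T\setminus Z$ to $f(u)$. Then treat the points $u\in T\cap Z$ one at a time. Choose two neighbours of $u$ in $S_{\rho-1}$. Neither is adjacent to another point of $Z$, so each is either free or an end. If one of them is free, prolong $u$ to it. Otherwise at least one of them is an end that is not the current partner of $u$, and we join $u$ to it by a single edge.
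\end{proof}

\subsection{Proof of Proposition \ref{p.surgery}}

Pushing all the ends towards the origin would leave no room to finish. We push them instead towards $2d$ separate points, and keep a large central cube free. Set
$$
L=2d(2\rho_0)^{d-1},\qquad R=\rho_0+L,\qquad r_0=dR .
$$
For $1\le i\le d$ and $\sigma=\pm1$, let
$$
H_{i,\sigma}=\{y\in\Z^d:\sigma y_i\ge R,\ |y_j|<R\text{ for all }j<i\},\qquad v_{i,\sigma}=\sigma Re_i .
$$
These regions partition the complement of the cube $\{\|y\|_\infty<R\}$, and the cube is contained in $D_{r-1}$. For $y\in H_{i,\sigma}$ we have $\|y-v_{i,\sigma}\|_1=\|y\|_1-R$. Moreover, a step from $y$ that decreases the $\ell^1$-distance to $v_{i,\sigma}$ stays in $H_{i,\sigma}$.

\medbreak
\noindent\emph{Step 1: reducing the number of ends.} The ends in $H_{i,\sigma}$ lie on $v_{i,\sigma}+S_{r-R}$. Apply Lemma \ref{l.step} to them, with $\rho=r-R,r-R-1,\dots,\rho_0$ in turn. Each application uses only vertices of $H_{i,\sigma}\cap D_{r-1}$, on a sphere that has not been used before in this region. Its hypothesis is thus satisfied, and the $2d$ regions may be treated one after another.

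Afterwards, the ends in $H_{i,\sigma}$ lie on $v_{i,\sigma}+S_{\rho_0-1}$, and the points of $H_{i,\sigma}$ closer to $v_{i,\sigma}$ are free. Since $\sigma y_i\ge R$, such an end $y$ is determined by its coordinates other than the $i$th, all of which have modulus less than $\rho_0$. So there are at most $L$ ends in total.

\medbreak
\noindent\emph{Step 2: reaching the cube.} Let $F_k=\{y:\|y\|_\infty=k\}$. Call a point of $F_k$ \emph{central} if all but one of its coordinates have modulus less than $\rho_0$. Prolong each end in $H_{i,\sigma}$ in the direction $-\sigma e_i$ until it reaches $F_{R-1}$. By Step 1, these segments use only free vertices, and they are disjoint. The following now holds with $k=R-1$:
\begin{equation}\label{eq.invariant}
\begin{gathered}
\text{all ends are central points of $F_k$, and}\\
\text{every other vertex $y$ with $\|y\|_\infty\le k$ is free.}
\end{gathered}
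\end{equation}

\medbreak
\noindent\emph{Step 3: joining the remaining ends.} Suppose that \eqref{eq.invariant} holds with $k>\rho_0$, and that there are more than two ends. Say that two ends are \emph{linked} if some walk in $F_k$ connects them without passing through a third. As $d\ge2$, the set $F_k$ is connected, and hence so is the graph of links. Some end is therefore linked to two others, one of which is not its partner. Join this pair within $F_k$, and prolong every other end to its neighbour in $F_{k-1}$. These neighbours are distinct and central, so \eqref{eq.invariant} holds with $k-1$ in place of $k$.

Each round removes two ends. After fewer than $L/2$ rounds, during which $k$ stays above $\rho_0$, only two ends remain, and the system is a single walk. Connecting its ends within $F_k$ gives a polygon. Every edge that we have added has an endpoint in $D_{r-1}$.\qed

\subsection{Proofs of the main results}

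\begin{proof}[Proof of Proposition \ref{p.compare}]
Let $r=\max\{r_0,\|x\|_1+1\}$ and $K=2d|D_r|$. At most $K$ edges have an endpoint in $D_{r-1}$.

Let $n\ge K$, and let $\gamma\in\SAW_n$ end at $x$. Delete from $\gamma$ all edges with an endpoint in $D_{r-1}$, and discard the vertices that become isolated. Since $\gamma$ starts and ends in $D_{r-1}$ and must leave $D_r$, what remains is a system that avoids $D_{r-1}$ and has its ends in $S_r$. Complete it to a polygon by Proposition \ref{p.surgery}.

This polygon meets $D_r$, and it differs from $\gamma$ only in edges with an endpoint in $D_{r-1}$. Its length is thus within $K$ of $n$, and it arises from at most $2^K$ walks $\gamma$. At most $|D_r|mp_m$ polygons of length $m$ meet $D_r$. Let $n'$ be the odd element of $\{n+K,n+K+1\}$. By \eqref{eq.poly} and \eqref{eq.closing},
\begin{align*}
c_n\,\PP_n(\Gamma_n=x)&\le2^K|D_r|\sum_{|m-n|\le K}mp_m\\
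&\le2^K|D_r|(2K+1)(n'+1)p_{n'+1}\le e^{CK}c_{n'}\pi_{n'} .
\end{align*}
To finish, note that $c_{n'}\le(2d)^{K+1}c_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.average} and \ref{t.every}]
Let $K$ be as in Proposition \ref{p.compare}. For $n\ge K$, Theorem \ref{t.every} follows from Propositions \ref{p.compare} and \ref{p.every}. For $n<K$, it holds once $C_x\ge e^{CK}$. Similarly, bounding the terms with $n<K$ and the last $K+1$ closing probabilities by one,
$$
\sum_{N\le n<2N}\PP_n(\Gamma_n=x)\le K+2e^{CK}\Big(K+1+\sum_{N\le t<2N}\pi_t\Big).
$$
By Proposition \ref{p.average}, this is at most $e^{CK}\log N$ after increasing $C$.
\end{proof}

\end{document}
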